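\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Lorentz invariant generalized Kac-Moody}\\[0.2cm]
{\Large\bf algebras are bosonic strings}\\[1.5cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
The physical states of a chiral bosonic string on an even unimodular Lorentzian lattice form a Lie algebra whose bracket is covariant under the rational Lorentz group. We prove the converse in rank $d\geq 10$. A generalized Kac-Moody algebra with a real root and this symmetry is the Lie algebra of physical states of a bosonic string. The vertex operator algebra of the string is constructed from the Lie algebra and has central charge $26-d$. As an application we characterize the fake monster algebra.
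\vspace*{1cm}

\section{Introduction}

A generalized Kac-Moody algebra \cite{B2} is given by a presentation, which says little about its root multiplicities and symmetries. The best understood examples have a second description as Lie algebras of physical states of chiral bosonic strings. The first ones were Borcherds' fake monster algebra \cite{B3} and monster algebra \cite{B4}.

Scheithauer \cite{S} classified a family of 10 generalized Kac-Moody algebras whose denominators are automorphic products of singular weight. Following \cite{HS}, Creutzig, Klauer and Scheithauer \cite{CKS} realized four of them as bosonic strings, assuming the existence of certain vertex operator algebras. The conjecture that all ten are strings was proved by M\"oller \cite{M}. The classification of the holomorphic vertex operator algebras of central charge $24$ has recently been completed (see \cite{EMS}, and \cite{DJJR} for the last case). The automorphic products of singular weight are finite in number \cite{LW} and are known on lattices splitting two unimodular hyperbolic planes (\cite{DSW}, \cite{SWW}).

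In all these string realizations the vertex operator algebra is known beforehand and the Lie algebra is recognized by its root multiplicities. This leaves open which property of a generalized Kac-Moody algebra makes it a bosonic string. We answer this question for unimodular root lattices.

Let $L$ be the even unimodular lattice of signature $(d-1,1)$, where $d\geq 10$. The root multiplicities of a string on $L$ depend only on the norm, and so do the exponents of the automorphic products. In other words they are invariant under $O(L\otimes\Q)$. We ask that this symmetry comes from the Lie algebra.

Let $G=\bigoplus_{\al\in L}G_\al$ be a complex graded Lie algebra with finite dimensional $G_\al$. Fix a bimultiplicative map $\varepsilon:L\times L\to\{\pm1\}$ with $\varepsilon(\al,\al)=(-1)^{\al^2/2}$ and put
\[ x\circ y=\varepsilon(\al,\bt)\,[x,y] \qquad (x\in G_\al,\ y\in G_\bt). \]
A {\em Lorentz structure} on $G$ is a family of isomorphisms $g:G_\al\to G_{g\al}$, one for each nonzero $\al\in L$ and each $g\in O(L\otimes\Q)$ with $g\al\in L$, which has the following properties.
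\begin{itemize}
\item[(L1)] The maps are compatible with composition, and the stabilizer of $\al$ acts on $G_\al$ by an algebraic representation.
\item[(L2)] $g(x\circ y)=gx\circ gy$ whenever both sides are defined.
\item[(L3)] If $s\in L$ has norm $2$, $(s,\al)=0$ and $x\in G_\al$ commutes with $G_s$, then the reflection $\sigma_s$ fixes $x$.
\end{itemize}
Condition (L3) is a weak compatibility with the Weyl group.

For a vertex operator algebra $V$ of central charge $26-d$ we denote by $\g(V)$ the Lie algebra of physical states of $V\otimes V_L$ (see section 2). We say that $V$ is of CFT type if $V_n=0$ for $n<0$ and $V_0=\C 1$. Our main result is

\begin{thm}\label{main}
Let $G$ be a generalized Kac-Moody algebra with root lattice $L$, Cartan subalgebra $L\otimes\C$, finite root multiplicities and at least one real root. Then the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has a Lorentz structure.
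\item[(b)] $G\cong\g(V)$ as graded Lie algebras for some vertex operator algebra $V$ of CFT type and central charge $26-d$.
\end{itemize}
The vertex operator algebra $V$ is constructed canonically from the Lorentz structure.
\end{thm}

Thus the Virasoro algebra, the critical central charge and the local fields on the world sheet all follow from the Jacobi identity and the symmetry of spacetime. We do not assume modularity, unitarity or a bound on the spin. If the Lorentz structure is unitary, we show that $d\leq 26$ and that the fake monster algebra is the only example with $d=26$. Root lattices of higher level, such as those of the four algebras in \cite{CKS}, are not treated here.

The implication from (b) to (a) is immediate from Borcherds' construction \cite{B1}. The converse has several predecessors in physics. Goddard, Goldstone, Rebbi and Thorn \cite{GGRT} derived $d=26$ from Lorentz invariance of the free string. Moore \cite{Mo} takes the bracket of physical states as given and derives the tree amplitudes from it, using analyticity and Regge behaviour. Cheung, Hillman and Remmen \cite{CHR} characterize the Veneziano amplitude by the zeros of its residues and its behaviour at high energy. Our use of the Frenkel-Kac construction on a subspace of level one follows Feingold and Frenkel \cite{FF} (cf.\ also \cite{GN}). A Virasoro algebra appears in a way similar to ours in Billig's work on toroidal Lie algebras \cite{Bi}.

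The main difficulty is that a Lorentzian lattice contains only physical configurations of momenta. The masses are discrete, so the other configurations cannot be reached by analytic continuation. We reach them by moving to high energy with the real root vectors.

We now describe the contents of the sections.

Section 2 reviews the physical states and the light cone gauge.

In sections 3 and 4 we extend the root spaces and the bracket of $G$ to complex momenta.

In section 5 we construct a Virasoro module $V$ and identify the root spaces of $G$ with its physical states.

In section 6 we show that $V$ is a vertex operator algebra.

Section 7 contains the proof of Theorem \ref{main} and the characterization of the fake monster algebra.

\section{Physical states}

In this section we define $\g(V)$ and compute the action of its lightest states in the light cone gauge.

Let $H=L\otimes\C$ and let $O$ be the complex orthogonal group of $H$. From now on a {\em root} is a vector of norm $2$ in $H$ and a {\em null vector} is a nonzero vector of norm $0$. We put $N(\al)=1-\al^2/2$ and only consider momenta $\al$ with $N(\al)\in\Z$. For a subspace $H'$ of $H$ let $S(H')$ be the polynomial ring in the oscillators $h(-n)$, $h\in H'$, $n>0$.

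Let $V=\bigoplus_{n\geq0}V_n$ be a Virasoro module of central charge $26-d$ with finite dimensional $L_0$-eigenspaces $V_n$. Then $M_\al=V\otimes S(H)e^\al$ has central charge $26$. A vector in $M_\al$ is {\em physical} if it is primary of weight $1$ and {\em spurious} if it lies in $\sum_{n>0}L_{-n}M_\al$. Let $\g_\al(V)$ be the space of physical vectors modulo the spurious ones. An element $g\in O$ maps $\g_\al(V)$ to $\g_{g\al}(V)$.

Suppose that $V$ is a vertex operator algebra. For $(\al,\bt)\in\Z$ the vertex operators, taken without cocycle, define an $O$-covariant product
\[ \g_\al(V)\times\g_\bt(V)\to\g_{\al+\bt}(V),\qquad x\circ y=\operatorname{Res}_zY(x,z)y . \]
It is well defined because $\operatorname{Res}_zY(x,z)$ commutes with all $L_n$ and the product is skew modulo the image of $L_{-1}$. We have
\begin{align}
x\circ y&=-(-1)^{(\al,\bt)}\,y\circ x, \label{skew}\\
x\circ(y\circ w)&=(x\circ y)\circ w+(-1)^{(\al,\bt)}\,y\circ(x\circ w). \label{jac}
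\end{align}
So $\bigoplus_{\al\in L}\g_\al(V)$ is a Lie algebra under $[x,y]=\varepsilon(\al,\bt)\,x\circ y$. This is the old covariant form of the BRST construction used in \cite{CKS}. We define $\g(V)$ as the subalgebra generated by the $\g_\al(V)$ with $\al\neq0$, modulo its center. These two operations only affect degree $0$.

The action of $O$ is a Lorentz structure on $\g(V)$. For (L3) note that the usual lift of $\sigma_s$, a product of exponentials of the zero modes of $e^{\pm s}$, acts as $\sigma_s$ on $M_\al$ if $(s,\al)=0$.

For a root $s$ we call $e^s$ a {\em tachyon}. For a null vector $\dl$ and $h\in\dl^\perp$ we call $h_\dl=h(-1)e^\dl$ a {\em photon}. For roots $s\in\dl^\perp$ we have
\begin{equation}\label{photon}
s_\dl=e^{s+\dl}\circ e^{-s}.
\end{equation}
Tachyons and photons are physical states of the universal Virasoro vertex operator algebra $V^0$ of central charge $26-d$. They act on the spaces $\g_\al(V)$ for every Virasoro module $V$ as above.

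A {\em frame} for $\al$ is a null vector $\rho$ with $(\rho,\al)=-1$. Fix null vectors $\rho,\nu$ with $(\rho,\nu)=-1$. Let $H_0$ be their orthogonal complement, $S=S(H_0)$ and $h\mapsto\ov h$ the projection $\rho^\perp\to H_0$. The stabilizer $O_\rho$ is the semidirect product of $O(H_0)$ and the group of null rotations $R_\mu$, $\mu\in H_0$, where
\[ R_\mu\la=\la+(\la,\mu)\rho\quad(\la\in H_0),\qquad R_\mu\nu=\nu+\mu+\mu^2\rho/2 . \]
We let $O_\rho$ act on $V\otimes S$ through the action of $O(H_0)$ on $S$. The following form of the no-ghost theorem \cite{GT} needs no bilinear form on $V$.

\begin{prp}\label{noghost}
Let $\rho$ be a frame for $\al$. Each element of $\g_\al(V)$ has a unique representative in $K=V\otimes S(\rho^\perp)e^\al$. Setting $\rho(-n)=0$ gives an $O_\rho$-covariant isomorphism
\[ \pi:\g_\al(V)\to(V\otimes S)_{N(\al)} . \]
The representative of $v\otimes1$ is $\tau(v)e^\al$ with $\tau(v)\in V\otimes S(\C\rho)$ independent of $\al$.
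\end{prp}
{\em Proof:} Grade $M_\al$ by the number of oscillators $\rho(-n)$ minus the number of oscillators $\nu(-n)$. For $n\neq0$ the term of lowest degree in $L_n$ is $\nu(n)$. By triangularity $M_\al$ is the direct sum of $K$ and the spurious vectors. The space $K$ is stable under the $L_n$ with $n>0$, and there $\nu(n)=-n\,\partial/\partial\rho(-n)$. Hence, again by triangularity, $\psi\in K$ is determined by the values $\pi(L_{n_1}\cdots L_{n_k}\psi)$, $n_1\geq\ldots\geq n_k>0$, and these are arbitrary. So $\pi$ maps the primary vectors of $K$ bijectively to $V\otimes S$. The same argument for $V\otimes S(\C\rho)e^\al$ gives $\tau$.

A spurious vector of weight $1$ has the form $L_{-1}\psi_1+(L_{-2}+\frac32L_{-1}^2)\psi_2$. Since the central charge is $26$, its images under $L_1$ and $L_2+\frac32L_1^2$ are spurious. Therefore the component in $K$ of a physical vector is physical. \eop\\

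For $\ga\in H_0$ we write
\[ \Gamma(\ga)=\exp\Big(\sum_{n>0}\frac{\ga(-n)}{n}\Big)\exp\Big(-\sum_{n>0}\frac{\ga(n)}{n}\Big)=\sum_{k\in\Z}\Gamma_k(\ga), \]
where $\Gamma_k(\ga)$ raises the degree in $S$ by $k$.

Let $\al\in\nu+\la+\C\rho$ with $\la\in H_0$, and view $\g_\al(V)$ as a subspace of $V\otimes Se^\la$. If $we^\bt\in V\otimes Se^\bt$ is primary of weight $1$, where $\bt\in H_0$, then $we^{\bt-n\rho}$ is physical. It acts as the coefficient of $z^{-n-1}$ in $Y(we^\bt,z)$, because $Y(e^{-n\rho},z)$ preserves $K$ and becomes $z^n$ under $\pi$. In particular the photon $\mu_{-n\rho}$ acts as $\mu(n)$ for $\mu\in H_0$. The tachyon $e^s$ with $s\in\rho^\perp$ acts as $\Gamma_k(\ov s)$, where $k=N(\al+s)-N(\al)$.

\begin{prp}\label{model}
Let $\ga\in H_0$ be null, $Y(e^\ga,z)=\sum A_mz^{-m}$, and let $L^\perp_m$ be the Virasoro operators of $V\otimes Se^\la$. Then $\nu_\ga$ acts as
\begin{equation}\label{nu}
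A_0-\sum_{m<0}L_m^\perp A_{-m}-\sum_{m\geq0}A_{-m}L_m^\perp .
\end{equation}
Any photon $h_\dl$ with $\dl\in\rho^\perp\setminus\C\rho$ acts on $\g_\al(V)$ as
\begin{equation}\label{general}
1\otimes X(h,\dl)+(h,\rho)\sum_{m\in\Z}L_m\otimes\Gamma_{m-(\al,\dl)}(\ov\dl),
\end{equation}
where the operator $X(h,\dl)$ on $S$ depends on $\al$ but not on $V$.
\end{prp}
{\em Proof:} The zero mode of $\nu_\ga$ is $\sum\nu(m)A_{-m}$. Extend $\pi$ to $M_\al$ by $0$ on the spurious vectors. It then vanishes on all $\rho(-n)M_\al$, $n>0$. We have $L_m=L^\perp_m-\sum_k:\!\rho(k)\nu(m-k)\!:$ and $\rho(0)=-1$. So $\pi(\nu(m)\psi)=-L_m^\perp\pi(\psi)$ for $\psi\in K$ if $m<0$, and also if $m>0$ and $\psi$ is primary. On physical vectors in $K$ the scalar $\nu(0)$ equals $1-L_0^\perp$ after applying $\pi$. This gives (\ref{nu}).

For (\ref{general}) we may assume $\dl\in H_0$ by covariance. Then $h$ is the sum of $-(h,\rho)\nu$ and a vector in $\rho^\perp$, and the photon of the latter acts only on $S$. \eop

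\section{Complex momenta}

In this section we extend the root spaces of $G$ to $H$.

We work with a larger class of Lie algebras. Until the end of section 6 we assume that $G=\bigoplus_{\al\in L}G_\al$ has a Lorentz structure and the following properties.
\begin{itemize}
\item[(G1)] $G_\al=0$ if $\al^2>2$. For each root $s\in L$ the space $G_s$ has dimension $1$, and $[G_s,G_{-s}]$ contains an element acting on each $G_\al$ as $(s,\al)$.
\item[(G2)] $G$ is generated by the $G_\al$ with $\al\neq0$ and has a nondegenerate invariant symmetric bilinear form with $(G_\al,G_\bt)=0$ for $\al+\bt\neq0$.
\end{itemize}

We will often choose auxiliary vectors in $H$ as follows. Given at most $4$ linearly independent vectors, we can prescribe the inner products with them and the norm. The solutions form a quadric of dimension at least $5$, because $d\geq10$. So they are not contained in finitely many subspaces of dimension at most $4$. Auxiliary vectors are always taken linearly independent of the momenta involved.

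A tuple of vectors in $H$ is {\em integral} if it is linearly independent, the norms are even integers and the inner products are integers. It is {\em physical} if moreover an element of $O$ maps it into $L$. By Witt's theorem this depends only on the Gram matrix. Every nondegenerate even lattice of rank at most $5$ which is positive definite or Lorentzian embeds into $L$ (\cite{N}, Theorem 1.12.4). Hence an integral tuple of at most $4$ vectors is physical if its Gram matrix is positive definite, Lorentzian, or positive semidefinite of corank $1$. In particular an integral pair containing a root is physical. So is an integral triple in which two vectors have a positive definite Gram matrix.

The pointwise stabilizer in $O$ of a rational subspace has a Zariski dense set of rational points. Hence by (L1) the $G_\al$ of a given norm are fibers of an $O$-equivariant algebraic vector bundle on the set of nonzero vectors of this norm in $H$. We denote all its fibers by $G_\al$. By (L2) the product $\circ$ extends to an $O$-covariant product for physical pairs. It satisfies (\ref{skew}), and (\ref{jac}) holds for physical triples. Covariant constructions depend algebraically on tuples with fixed Gram matrix.

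By (L3) the stabilizer of a root $s$ acts trivially on the line $G_s$. So there are basis vectors $e^s$ with $ge^s=e^{gs}$. By (G1) we have $e^s\circ e^t\neq0$ if $(s,t)=-1$, and we normalize such that $e^s\circ e^t=e^{s+t}$. Applying (\ref{jac}) to $e^s,e^{-s},e^t$ in $G$ shows that $e^s\circ e^{-s}$ acts on $G_\al$ as $(s,\al)$. We write $E_sx=e^s\circ x$. For an integral pair $(s,\al)$ the operators $E_{\pm s}$ make $\bigoplus_k G_{\al+ks}$ a finite dimensional $\mathit{sl}_2$-module. Therefore
\begin{equation}\label{sl2}
E_s:G_{\al-s}\to G_\al\ \text{ is surjective if $(s,\al)\geq1$ and bijective if $(s,\al)=1$.}
\end{equation}

\begin{prp}
The bilinear form extends to an $O$-invariant pairing of the spaces $G_\al$ and $G_{-\al}$. For a physical pair $(\al,\bt)$ and $x\in G_\al$, $y\in G_\bt$ we have
\begin{equation}\label{form}
(x\circ y,w)=(-1)^{N(\al)}(y,x\circ w).
\end{equation}
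\end{prp}
{\em Proof:} For momenta in $L$ equation (\ref{form}) is the invariance of the form. For roots $s,t\in L$ the number $([e^t,e^{-t}],[e^s,e^{-s}])=-(s,t)(e^s,e^{-s})$ is symmetric in $s$ and $t$. Since any two roots of $L$ are nonorthogonal to a common third one, $(e^s,e^{-s})$ does not depend on $s$.

Now let $\al^2\leq0$ and let $s$ be a root with $(s,\al)\geq1$. If $\al,s\in L$, then $(E_sx',y)=\pm(e^s,x'\circ y)$ with a sign depending only on the Gram matrix. By (\ref{sl2}) and covariance this formula defines a pairing $B_s$ of $G_\al$ and $G_{-\al}$ for every such integral pair $(s,\al)$. If $t$ is another such root and $(s,t)=0$, the triple $(\al,s,t)$ is physical, so that $B_s=B_t$. Any two choices of $s$ are joined by a chain of orthogonal ones. Hence $B_s$ is independent of $s$. \eop

\section{Continuation of the bracket}

In this section we extend the product to pairs which are not physical.

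We call a physical pair $(\al,\bt)$ with $\al^2,\bt^2\leq2$ {\em forward} if it contains a root or if $(\al,\bt)<0$.

\begin{thm}\label{cont}
There is an $O$-covariant product $*:G_\al\times G_\bt\to G_{\al+\bt}$, defined for all integral pairs, which equals $\circ$ for forward pairs. It satisfies (\ref{skew}), and (\ref{jac}) for all integral triples.
\end{thm}
{\em Proof:} Suppose that a pair $(\al,\bt)$ has Lorentzian Gram matrix and that $t$ is a root with $(t,\al)=a$ and $(t,\bt)=b$ in $\Z$. The projection of $t$ to the span of $\al$ and $\bt$ has norm
\begin{equation}\label{proj}
\frac{\bt^2a^2-2(\al,\bt)ab+\al^2b^2}{\al^2\bt^2-(\al,\bt)^2}\, .
\end{equation}
If this is less than $2$, then $(\al,\bt,t)$ is physical.

Let now $(\al,\bt)$ be any integral pair, $x\in G_\al$ and $y\in G_\bt$. Choose a root $s$ with $(s,\al)=1$ and $(s,\bt)=K$. For large $K\in\Z$ we have $E_sy=0$ and the pair $(\al-s,\bt)$ is Lorentzian. We put
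\[ x*y=E_s\big((E_s^{-1}x)\circ y\big). \]

We show that this is independent of $s$ for large $K$. Fix positive integers $a,b$ and let $t$ be a root with $(t,s)=0$, $(t,\al)=Ma$ and $(t,\bt)=Mb$. If $K$ is large, then (\ref{proj}) is negative for the triple $(\al-s,\bt,t)$, whatever $M>0$ is. For fixed $K$ the value of (\ref{proj}) for $(\al-t,\bt,s)$ is $O(1/M)$. So for large $M$ both triples are physical and $E_ty=0$. Write $x=E_tx'$ and $x'=E_sx''$. Since $E_s$ and $E_t$ commute, (\ref{jac}) gives
\begin{equation}\label{indep}
x*y=E_s\big((E_tx'')\circ y\big)=E_sE_t(x''\circ y)=E_t(x'\circ y).
\end{equation}
The right hand side does not involve $s$. For two choices $s,s'$ with $\al,\bt,s,s'$ independent we can use the same $t$, and any two choices can be compared with a third one. Hence $*$ is well defined and covariant.

Suppose that $(\al,\bt)$ is forward. We claim that $a,b$ can be chosen such that $(\al,\bt,t)$ is physical for all $M>0$. Then (\ref{indep}) and (\ref{jac}) give $x*y=x\circ y$. If the pair is positive definite, any choice works. If it is semidefinite, we take $t$ nonorthogonal to the radical. If it is Lorentzian, we make the numerator of (\ref{proj}) positive. For $\al^2=2$ take $b/a$ large, and for $\bt^2=2$ take $a/b$ large. Otherwise the numerator is an indefinite form which is nonpositive for $ab\leq0$, so it is positive for some $a,b>0$.

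Next let $(t,\al,\bt)$ be an integral triple in which $t$ is any root. Choose $s$ as above with $(s,t)=0$. For large $K$ this root can be used for the three pairs $(\al,\bt)$, $(\al+t,\bt)$ and $(\al,\bt+t)$, and $(t,\al-s,\bt)$ is physical by (\ref{proj}). Applying $E_s$ to the identity (\ref{jac}) for this triple we get
\begin{equation}\label{der}
E_t(x*y)=(E_tx)*y+(-1)^{(t,\al)}\,x*(E_ty).
\end{equation}

Finally let $(\al,\bt,\ga)$ be an integral triple of vectors of norm at most $2$. Choose a root $s$ with $(s,\al)=1$ and $(s,\bt)=(s,\ga)=K$ large. Then $E_s$ kills $G_\bt$ and $G_\ga$. By (\ref{der}) and (\ref{sl2}) it suffices to prove (\ref{jac}) with $\al-s$ in place of $\al$. We then replace $\bt$ in the same way. The new triple has the old norms and inner products $-2K+O(1)$, $-K+O(1)$ and $-K+O(1)$. For large $K$ it is Lorentzian and all pairs occurring in (\ref{jac}) are forward. So the identity follows from the one for $\circ$. The same reduction proves (\ref{skew}). \eop\\

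The theorem says nothing about physical pairs in opposite halves of the light cone. These are described by the transpose of $*$. For an integral pair $(\al,\bt)$ we define $x\diamond y\in G_{\al+\bt}$ by
\[ (x\diamond y,w)=(-1)^{N(\al)}(y,x*w). \]
By (\ref{form}) we have $x\diamond y=x\circ y$ if $(\al,-\al-\bt)$ is forward. In particular $e^s\diamond y=E_sy$. Transposing (\ref{jac}) gives
\begin{equation}\label{rep}
x\diamond(y\diamond w)=(x*y)\diamond w+(-1)^{(\al,\bt)}\,y\diamond(x\diamond w).
\end{equation}

\begin{prp}\label{mixed}
Let $(\al,\bt,\ga)$ be an integral triple with $\al^2,\bt^2\leq0$ and $(\al+\bt)^2>2$. Then for $x\in G_\al$, $y\in G_\bt$ and $w\in G_\ga$
\[ x\diamond(y*w)=(-1)^{(\al,\bt)}\,y*(x\diamond w). \]
\end{prp}
{\em Proof:} Let $Cw$ be the difference of the two sides. If $E_sx=E_sy=0$, then $C$ commutes with $E_s$ up to sign. Fix a large integer $k$ and choose roots $s,t$ with
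\begin{align*}
(s,\al)&=k, & (s,\bt)&=K, & (s,\ga)&=1,\\
(t,\al)&=K, & (t,\bt)&=k, & (t,\ga-s+\al+\bt)&=-1 .
\end{align*}
By (\ref{sl2}) it suffices to show that $C$ vanishes on $G_{\ga'}$, where $\ga'=\ga-s+t$. As $K\to\infty$ we have $(\ga',\al)=K+O(1)$, $(\ga',\bt)=-K+O(1)$ and $\ga'^2=O(K)$. The pair $(\al,\bt)$ is Lorentzian. By (\ref{proj}) the projection of $\ga'$ to its span has norm $-cK^2+O(K)$ with $c>0$. Hence $(\al,\bt,\ga')$ is physical for large $K$. The pairs
\[ (\bt,\ga'),\quad(\bt,\ga'+\al),\quad(\al,-\ga'-\al),\quad(\al,-\ga'-\al-\bt) \]
are forward unless the second space is $0$. So all four products in $C$ are equal to $\circ$, and $Cw=(x\circ y)\circ w=0$. \eop

\section{The Virasoro algebra}

In this section we construct the Virasoro module $V$ and identify $G_\al$ with $\g_\al(V)$. Elements of $G$ act by the product $*$.

Let $\rho$ be a frame for $\al$ and let $s,t\in\rho^\perp$ be roots with $(s,t)=-1$ and $(s,\al),(t,\al)\in\Z$. Then $(\al,\rho,s,t)$ is physical, so we can compute in the original Lie algebra. By (G1) the tachyons of $\pm s$, $\pm t$ and $\pm(\rho+s+t)$ satisfy the Chevalley-Serre relations of $\hat A_2$. The sum of the spaces $G_{\al+is+jt+n\rho}$ is an integrable $\hat A_2$-module of level $1$ whose grading by $n$ is bounded below. It is therefore a direct sum of fundamental modules, and these are given by the Frenkel-Kac construction (\cite{FK}; \cite{K1}, chapters 9, 10 and 14). The signs are the same as in section 2, because every real root of $\hat A_2$ is reached from the simple ones or their negatives by the relations $e^r\circ e^{r'}=e^{r+r'}$.

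We define photons in $G$ by (\ref{photon}). The relations of $\hat A_2$ show that $s_\dl$ depends only on $s$ modulo $\Z\dl$, hence modulo $\C\dl$, and that $(s+t)_\dl=s_\dl+t_\dl$ if $(s,t)=-1$. The polynomial functions with this additivity on the quadric $s^2=2$ in $\dl^\perp/\C\dl$ form a module for the orthogonal group. If it contains the harmonic polynomials of degree $k$, it contains $(u,s)^k$ with $u$ null, which forces $k=1$. So $s\mapsto s_\dl$ extends to a linear map $h\mapsto h_\dl$ on $\dl^\perp$.

\begin{prp}\label{fk}
There is a graded space $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C1$, and for all $\al$ with $(\rho,\al)=-1$ there are $O_\rho$-covariant isomorphisms
\[ G_\al\cong(V\otimes S)_{N(\al)} \]
such that $\mu_{-n\rho}$ acts as $\mu(n)$, and $e^s$, $s\in\rho^\perp$, acts as a component of $1\otimes\Gamma(\ov s)$. Tachyons and photons in $G_\al$ correspond to the same vectors as in section 2.
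\end{prp}
{\em Proof:} Let $\mu(n)$ be the action of $\mu_{-n\rho}$. The relations
\[ [\mu(m),\la(n)]=m(\mu,\la)\dl_{m+n},\qquad[\mu(n),E_s]=(\mu,s)E_{s-n\rho} \]
hold for roots with inner product $-1$ by the above, and in general by linearity. The first one gives $\bigoplus_nG_{\al+n\rho}=\Omega\otimes S$, where $\Omega$ is the common kernel of the $\mu(n)$, $n>0$. Let $V_n=\Omega\cap G_{\nu+(n-1)\rho}$ and $1=e^{\nu-\rho}$. The null rotations commute with the $\mu(n)$ and act simply transitively on the $\al$ of given norm. They define the isomorphisms.

By the second relation $\sum_nE_{s+n\rho}$ has the form $\zeta\otimes\Gamma(\ov s)$. By the Frenkel-Kac construction $\zeta$ is invertible and preserves the degree. In particular, if $s\in H_0$ is a root, then $E_s$ acts on $V_n\subset G_{\nu+(n-1)\rho}$ as $\zeta\otimes\Gamma_{-1}(s)=0$. By (L3) all reflections in $O(H_0)$ act trivially on $V$. This proves the covariance. It follows that $\zeta$ is independent of $s$ and $\al$. The relation $E_sE_t+E_tE_s=E_{s+t}$ for $(s,t)=-1$ now gives $\zeta^2=\zeta$, so $\zeta=1$.

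The last statement follows from $ge^s=e^{gs}$ and $s_\al=-E_{-s}e^{s+\al}$, where we take $s\in\rho^\perp$. \eop\\

We note a consequence. Let $y\in G_\al$ be a tachyon or a photon and let $(\dl,\al)$ be integral with $N(\al+\dl)\leq1$. Then {\em the product $h_\dl*y$ is the same tachyon or photon as in $\g(V^0)$.} Indeed, by linearity we may assume that $h=s$ is a root and that $(s,\dl,\al)$ is integral. Then there is a frame for $\al$ orthogonal to $s$ and $\dl$. In this frame $s_\dl$ acts as $[E_{s+\dl},E_{-s}]$, which is given by Proposition \ref{fk}.

\begin{prp}\label{vir}
The space $V$ is a Virasoro module of central charge $26-d$ such that the photons act by (\ref{general}). We have $L_0=n$ on $V_n$ and $L_{-1}1=0$.
\end{prp}
{\em Proof:} Let $\dl\in\rho^\perp\setminus\C\rho$. If $h\in\rho^\perp$, then $h_\dl$ acts as $X(h,\dl)$ by (\ref{photon}) and Proposition \ref{fk}. So in general it acts as $X(h,\dl)+(h,\rho)Z(\dl)$ for some operator $Z(\dl)$. The product $\mu_{-n\rho}*h_\dl$ is the same photon $h'_{\dl-n\rho}$ as in $\g(V^0)$. The operators $1$ and $L_m$ are linearly independent on $V^0$, so that (\ref{general}) gives
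\[ (h',\rho)=(\mu,\dl)(h,\rho),\qquad[\mu(n),X(h,\dl)]=X(h',\dl-n\rho). \]
Hence $[\mu(n),Z(\dl)]=(\mu,\dl)Z(\dl-n\rho)$. This implies
\[ Z(\dl)=\sum_mT_m\otimes\Gamma_{m-(\al,\dl)}(\ov\dl) \]
with operators $T_m$ of degree $-m$ on $V$. They are independent of $\dl$ and $\al$ by $O_\rho$-covariance.

Let $\ga,\ga'\in H_0$ be independent orthogonal null vectors and choose $\al$ with $(\al,\ga)=m$ and $(\al,\ga')=n$. We have $\nu_\ga*\nu_{\ga'}=0$, as this holds in $\g(V^0)$. So the two photons commute. Their commutator has the form
\[ 1\otimes C+\sum_iT_i\otimes C_i+\sum_{i,j}\,[T_i,T_j]\otimes\Gamma_{i-m}(\ga)\Gamma_{j-n}(\ga'), \]
where $C$ and the $C_i$ are the same operators on $S$ as for $\g(V^0)$. The vanishing of the commutator for $\g(V^0)$ determines $C$ and the $C_i$. Inserting them we obtain
\[ \sum_{i,j}\Big([T_i,T_j]-(i-j)T_{i+j}-\frac{26-d}{12}(i^3-i)\dl_{i+j}\Big)\otimes\Gamma_{i-m}(\ga)\Gamma_{j-n}(\ga')=0. \]
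Only the term $i=m$, $j=n$ has a component from $V\otimes1$ to $V\otimes1$. This proves the Virasoro relations.

Let $\al=\nu+(n-1)\rho$ and $v\in V_n$. By (\ref{nu}) the component of $\nu_{\epsilon\ga}*v$ in $V\otimes1$ is $(1-T_0)v$ for all $\epsilon\neq0$. For a root $s\in\ga^\perp$ with $(s,\ga,\al)$ integral, $s_{\epsilon\ga}$ acts on $G_\al$ as $[E_{s+\epsilon\ga},E_{-s}]$. This tends to $(s,\al)$ as $\epsilon\to0$. By linearity $\nu_{\epsilon\ga}$ tends to $(\nu,\al)=1-n$. Hence $T_0v=nv$.

Finally let $r$ be a root with $(r,\rho)=(r,\ga)=-1$. Then $\nu_\ga*e^r$ is a photon and lies in $1\otimes S$. Its component in $V_1\otimes1$ is $-T_{-1}1$, which therefore vanishes. \eop\\

Propositions \ref{noghost} and \ref{fk} give isomorphisms $\Phi^\rho:G_\al\to\g_\al(V)$. They commute with $O_\rho$ and with all tachyons and photons of momentum in $\rho^\perp$. We define $\Phi^{g\rho}=g\Phi^\rho g^{-1}$.

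\begin{thm}\label{module}
The isomorphism $\Phi=\Phi^\rho:G_\al\to\g_\al(V)$ does not depend on the frame $\rho$ for $\al$. It commutes with $O$ and with all tachyons and photons.
\end{thm}
{\em Proof:} Let $\rho\neq\rho'$ be orthogonal frames for $\al$. Both $\Phi^\rho$ and $\Phi^{\rho'}$ are defined on $\bigoplus_nG_{\al+n\rho}=V\otimes S$ and commute with the photons $\mu_{-n\rho}$. Hence $(\Phi^\rho)^{-1}\Phi^{\rho'}=\psi\otimes1$ for an operator $\psi$ on $V$. The stabilizer of $\al$ and $\rho$ acts trivially on $V$ and transitively on the possible $\rho'$. So $\psi$ is independent of $\rho'$. Letting $\rho'$ tend to $\rho$ along the line joining them we see that $\psi=1$. Any two frames for $\al$ are joined by a chain of orthogonal ones, so the first statement follows.

For an integral pair $(s,\al)$ there is a frame for $\al$ orthogonal to $s$. Hence $\Phi$ commutes with $E_s$, and by (\ref{photon}) also with the photons. \eop

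\section{The vertex operator algebra}

In this section we obtain the vertex operators of $V$ from the action of the heavier root spaces.

Choose a lattice $\Lambda\subset H_0$ which is a sum of $(d-2)/2\geq4$ hyperbolic planes. Write $\Lambda=U\oplus\Lambda_1$, where $U$ has a basis of null vectors $\rho_1,\nu_1$ with $(\rho_1,\nu_1)=-1$. Both $\Lambda$ and $\Lambda_1$ are spanned by roots. Let
\[ W=\bigoplus_{\la\in\Lambda,\,n\in\Z}G_{\nu+\la+n\rho}=V\otimes V_\Lambda . \]
An element of momentum $\bt+n\rho$, $\bt\in\Lambda$, acts on $W$ by $*$ and also by $\diamond$. We multiply both actions by the cocycle $\varepsilon(\bt,\la)$ of $V_\Lambda=V_U\otimes V_{\Lambda_1}$, so that (\ref{jac}) and (\ref{rep}) become formulas for commutators. The two actions agree for tachyons and hence for photons. The tachyons $e^{\la-m\rho}$ act as the modes of $Y(e^\la,z)$. In this section $L_m$ denotes the total Virasoro operators of $W$.

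Let $v\in V_N$ with $N\geq1$ and $\bt=\nu_1+(N-1)\rho_1$. With $\tau(v)\in V\otimes S(\C\rho_1)$ as in Proposition \ref{noghost} we put
\[ v_n=\Phi^{-1}\big(\tau(v)e^{\bt-n\rho}\big)=R_{n\rho_1}v_0 . \]
Let $b_n$ be the action of $v_n$ on $W$ by $*$ or by $\diamond$, and $b(z)=\sum b_nz^{-n-1}$. This is a field by (G1). We write $b^*_v(z)$ and $b_v^\diamond(z)$ when we have to distinguish the two cases.

\begin{prp}\label{primary}
We have $[L_m,b_n]=-n\,b_{m+n}$. Moreover $b_n1=0$ for $n\geq0$, and $b_{-1}1$ is primary of weight $1$. For $b=b_v^*$ this vector is $\tau(v)e^\bt$.
\end{prp}
{\em Proof:} By Theorem \ref{module} we can compute products of $v_n$ with tachyons and photons in $\g(V)$. For roots $\la\in\Lambda_1$ and null vectors $\ga\in\Lambda_1$ we find
\[ e^{\la-m\rho}*v_0=0,\qquad\nu_\ga*v_0=0,\qquad(\rho_1)_{-m\rho}*v_n=-v_{m+n}. \]
So $b_0$ commutes with $V_{\Lambda_1}$ and with the operator (\ref{nu}). Take the matrix coefficient of this operator between $e^\mu$ and $e^{\mu+\ga}$ in $V_{\Lambda_1}$, where $(\ga,\mu)=m$. Up to sign and an additive constant it is the $m$-th Virasoro operator of $V\otimes V_U$. Hence $[L_m,b_0]=0$.

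Conjugation by $R_{n\rho_1}$ sends $b_0$ to $\pm b_n$ and $L_m$ to $L_m-n\rho_1(m)$. Therefore $[L_m,b_n]=n[\rho_1(m),b_n]=-n\,b_{m+n}$. Since $L_{-1}1=0$, we get $n\,b_{n-1}1=-L_{-1}b_n1$. So $b_n1=0$ for $n\geq0$ by descending induction, and $b_{-1}1$ is primary of weight $1$. Finally $v_{-1}*e^{\nu-\rho}=E_{\nu-\rho}v_{-1}$ corresponds to $\tau(v)e^{\bt+\nu}$ under $\Phi$. \eop

\begin{prp}\label{local}
The fields $b^*_v(z)$ and $b_v^\diamond(z)$ are local with respect to the fields of $V_\Lambda$ and to all $b^*_u(z)$.
\end{prp}
{\em Proof:} Let $\la\in\Lambda$ be a root. As $\bt^2\leq0$, the vectors $\la$ and $\bt$ are independent. Choose $\mu\in H_0$ with $(\mu,\la)=1$ and $(\mu,\bt)=-1$. Then
\[ e^{\la-(m-j)\rho}*v_{n+j}=R_{j\mu}\big(e^{\la-m\rho}*R_{j(\rho_1-\mu)}v_n\big). \]
Each null rotation on the right fixes the momentum of the vector to which it is applied. By (L1) the expression is a polynomial in $j$, of degree bounded independently of $m$ and $n$. This says that $b(z)$ and $Y(e^\la,z)$ are local. By Dong's lemma (\cite{K2}, Lemma 3.2) $b(z)$ is local with respect to $V_\Lambda$.

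Let $\bt'\in U$ be the momentum of $b^*_u(z)$. There is a product $\sigma$ of two reflections in roots of $\Lambda$ with $(\sigma\bt+\bt')^2>2$. Indeed, a first reflection moves $\bt$ to a vector $\bt''\notin U$ in the sum of $U$ and a second hyperbolic plane. Using a third plane to adjust the norm we then find a root $\la$ for which $-(\la,\bt'')(\la,\bt')$ is large.

Lift $\sigma$ to $W$ by exponentials of zero modes of tachyons and let $c(z)$ be the conjugate of $b(z)$. By (G1) each of $b(z)$ and $c(z)$ is a finite linear combination of iterated commutators of the other with such zero modes. In particular the modes of $c(z)$ are given by elements of momentum in $\sigma\bt+\Z\rho$. So $c(z)$ commutes with $b_u^*(z)$, by Theorem \ref{cont} in the case of $*$ and by Proposition \ref{mixed} in the case of $\diamond$. The claim follows from Dong's lemma. \eop

\begin{thm}\label{voa}
The Virasoro module $V$ is a vertex operator algebra of CFT type, and $\Phi(x*y)=\Phi x\circ\Phi y$ for all integral pairs. Furthermore there are involutions $\varphi$ of the spaces $G_\al$ such that
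\[ x\diamond y=\varphi x*y,\qquad\varphi(x*y)=\varphi x*\varphi y,\qquad\varphi e^s=e^s . \]
\end{thm}
{\em Proof:} Consider the fields $b_v^*(z)$, the fields of $V_\Lambda$ and the Virasoro field of $W$. By the last two propositions they are mutually local, regular on the vacuum and translation covariant under $L_{-1}$. They generate $W$ from the vacuum, because $V_\Lambda$ is simple and $\tau(v)$ has constant term $v$. By the existence theorem (\cite{LL}, Theorem 5.7.1) they make $W$ a vertex algebra. The commutant of $V_\Lambda$ is $V\otimes1$. So $V$ is a vertex operator algebra and $W=V\otimes V_\Lambda$ as vertex algebras.

By the uniqueness theorem (\cite{K2}, Theorem 4.4) both $b_v^*(z)$ and $b_v^\diamond(z)$ are vertex operators of primary vectors of weight $1$ in $V\otimes Se^\bt$, the first one being $\tau(v)e^\bt$. By section 2 the element $x=v_0$ therefore has the following two properties.
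\begin{itemize}
\item[(i)] $\Phi(x*w)=\Phi x\circ\Phi w$ for all $w\in W$.
\item[(ii)] There is $\tilde x$ of the same momentum with $x\diamond w=\tilde x*w$ for all $w\in W$.
\end{itemize}
The tachyon $e^{\nu_1-\rho_1}$ has them as well. By (\ref{jac}) and (\ref{rep}) they are preserved when we apply photons of momentum in $\Z\rho_1$. Proposition \ref{fk} for the frame $\rho_1$ shows that they hold for all $x\in G_\bt$. Every integral pair with first vector of norm $\bt^2$ is conjugate to a pair $(\bt,\al)$ with $G_\al\subset W$. So (i) gives the statement about $\Phi$.

For a root $r$ with $(r,\bt)=-1$ define $\varphi_r:G_\bt\to G_\bt$ by $x\diamond e^r=\varphi_rx*e^r$. This is possible by (\ref{sl2}). By (ii) and Zariski density $\varphi_r$ is constant on the set of these roots with $(r,\rho)=-1$. By covariance the same holds for any null vector in $\bt^\perp\setminus\C\bt$ in place of $\rho$. These sets cover all $r$, and two of them meet if the null vectors are independent modulo $\bt$. Hence $\varphi=\varphi_r$ is independent of $r$. It extends to an $O$-covariant map on all $G_\al$, and $x\diamond y=\varphi x*y$ by (ii). An element is determined by its action on tachyons. So $\varphi e^s=e^s$, and comparing (\ref{jac}) with (\ref{rep}) shows that $\varphi$ preserves $*$. Transposing twice gives $\varphi^2=1$. \eop

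\section{Generalized Kac-Moody algebras as bosonic strings}

We return to the lattice $L$ and prove the results stated in the introduction.

\begin{thm}\label{iso}
Let $G$ be a Lie algebra with a Lorentz structure satisfying (G1) and (G2), and let $V$ be the vertex operator algebra constructed above. Then $G\cong\g(V)$ as graded Lie algebras.
\end{thm}
{\em Proof:} The nonzero vectors of norm at most $0$ in $L\otimes\R$ form two cones, which we call future and past. For $\al\in L$ define $\Psi:G_\al\to\g_\al(V)$ by $\Psi=\Phi$ if $\al$ is future and $\Psi=\Phi\varphi$ if $\al$ is past. On roots the two formulas agree, and we use either. We claim that $\Psi(x\circ y)=\Psi x\circ\Psi y$ for $x\in G_\al$ and $y\in G_\bt$, where $\al$, $\bt$ and $\al+\bt$ are nonzero and of norm at most $2$.

Suppose first that $\al$ and $\bt$ are independent. If the pair is forward, then $\al$, $\bt$ and $\al+\bt$ do not include both a future and a past vector. So the claim follows from Theorems \ref{cont} and \ref{voa}. Otherwise $\al$ and $\bt$ lie in opposite cones. By (\ref{skew}) we may assume that $\al+\bt$ is a root or lies in the cone of $\bt$. Then $(\al,-\al-\bt)$ is forward and
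\[ x\circ y=x\diamond y=\varphi x*y=\varphi(x*\varphi y). \]
This gives the claim for past $\al$ and for future $\al$.

If $\al$ and $\bt$ are proportional, we write $x=e^s\circ x'$ with a root $s\in L$ independent of $\al$ and $(s,\al)\geq1$. Then (\ref{jac}) expresses $x\circ y$ by products of independent pairs. This proves the claim.

It remains to treat degree $0$. Let $u=\sum[x_i,y_i]$ with $x_i\in G_{\al_i}$ and $y_i\in G_{-\al_i}$, and let $u'=\sum[\Psi x_i,\Psi y_i]$. By the claim $\Psi$ intertwines the actions of $u$ and $u'$ on $G_\ga$ for nonzero $\ga\neq\pm\al_i$. By (\ref{sl2}) these spaces generate the $G_{\pm\al_i}$, so the same holds for all $\ga\neq0$. The center of $\g(V)$ is trivial by construction. The center of $G$ is trivial because $G$ is perfect and its form is nondegenerate. Hence $u\mapsto u'$ is well defined and extends $\Psi$ to an isomorphism. \eop\\

If $G=\g(V)$ with its natural Lorentz structure, then $*$ is the product of section 2 and $b_v^*(z)=Y(\tau(v)e^\bt,z)$. So the construction returns $V$ with its given vertex operators.\\

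\noindent
{\em Proof of Theorem \ref{main}:} We saw in section 2 that (b) implies (a). Assume (a) and suppose that $G$ has a real root of norm $2k$. By (L1) and Witt's theorem all vectors of norm $2k$ in $L$ are real roots of $G$. Two of them have inner product $1$. Since the Cartan integer $2/2k$ lies in $\Z$, we get $k=1$. Now (G1) and (G2) are standard properties of generalized Kac-Moody algebras \cite{B2}, and Theorem \ref{iso} applies. \eop\\

By Proposition \ref{noghost} the multiplicity of $\al\neq0$ in $G$ is the coefficient of $q^{-\al^2/2}$ in $\chi_V/\eta^{d-2}$, where $\chi_V$ is the character of $V$. So if the exponents of an automorphic product are the root multiplicities of an algebra $G$ as in Theorem \ref{main}, then $\eta^{d-2}$ times their generating function is the character of a vertex operator algebra.

We call a Lorentz structure {\em unitary} if it preserves positive definite Hermitian forms on the $G_\al$, $0\neq\al\in L$, for which the adjoint of $E_s$ is a multiple of $E_{-s}$. The fake monster algebra, which is $\g(\C)$ for $d=26$, has a unitary Lorentz structure by the no-ghost theorem (\cite{GT}, \cite{B3}). The first half of the next proof is the classical check of unitarity of the Veneziano amplitude at the first massive level.

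\begin{thm}
Let $G$ be as in Theorem \ref{main} and suppose that $G$ has a unitary Lorentz structure. Then $d\leq26$. If $d=26$, then $G$ is the fake monster algebra.
\end{thm}
{\em Proof:} Take $\rho,\nu\in L$ and $\al=\rho+\nu$. The roots $s\in L\otimes\R$ with $(s,\al)=-1$ are the vectors $\al/2+u$, where $u$ runs through the sphere $u^2=5/2$ in $\al^\perp$. We identify $G_\al$ with $\g_\al(V)$ by $\Phi$ and put
\[ y_u=e^s\circ e^{\al-s}=\tfrac12\big(s(-1)^2+s(-2)\big)e^\al\neq0 . \]
By invariance $\langle y_u,y_{u'}\rangle$ is a polynomial of degree at most $2$ in $(u,u')$. If $(u,u')=\pm1/2$, we may assume $s,s'\in L$. Then $s-s'$ and $\al-s-s'$ have norm at least $4$, so that $E_{-s'}y_u=0$. Hence
\[ \langle y_u,y_{u'}\rangle=C\big((u,u')^2-1/4\big) \]
with $C>0$. The average $y$ of the $y_u$ over the sphere has norm
\[ C\Big(\frac{25}{4(d-1)}-\frac14\Big)=C\,\frac{26-d}{4(d-1)}\, . \]
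So $d\leq26$, and $y=0$ if $d=26$.

Let $d=26$, let $\omega$ be the conformal vector of $V$ and $\ell=-(s,\rho)=1/2-(u,\rho)$. By the proof of Proposition \ref{model} only the terms $\ell\nu(-2)$ and $\ell^2\nu(-1)^2$ contribute to the component of $\pi(y_u)$ in $V_2\otimes1$, and the first contributes $-\ell\omega/2$. For $\ell=1$ this component vanishes, because then $\al-s\in\rho^\perp$. So it equals $\ell(\ell-1)\omega/2$. The projection of $\rho$ to $\al^\perp$ has norm $1/2$, and the average of $\ell(\ell-1)$ is $1/20-1/4\neq0$. Hence $\omega=0$. Then $L_0=0$ on $V$, so that $V=\C$. \eop

\end{document}
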